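# The massless limit of ladder-box master integrals at any loop order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $x\to1$ resummation method of Canko and Syrrakos uses the residue matrix of a canonical differential equation to obtain a canonical basis for the problem with one external mass less. It was demonstrated up to three loops, where it left more candidates than master integrals. We prove that the method is exact at every loop order for the planar ladder-box with one or two off-shell legs at the same end. The residue matrix is diagonalisable, we give the multiplicities of its eigenvalues $0,-1,\dots,-L$ in closed form, and its kernel reproduces the master integrals of the limit family. The only relations it can miss are symmetries that first appear in the limit, which explains the three-loop excess. We also obtain the number of master integrals of the $L$-loop ladder-box with zero, one and two masses, for all $L$.

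## 1 Introduction

Precise predictions for collider processes require multi-loop Feynman integrals. These are reduced by integration-by-parts (IBP) identities [2] to master integrals (MI), which are computed from differential equations (DE), preferably in canonical form [3]. The reduction is often the most expensive step, so it is useful to know when a solved family determines another one.

In the Simplified Differential Equations (SDE) approach [4], the limit $x\to1$ removes one external mass. Canko and Syrrakos [1] built a numerical resummation matrix $\mathbf R_{10}$ from the residue $\mathbf M_1$ at $x=1$ and used it to extract a canonical basis of the limit family. For the 83 MI of the three-loop ladder-box with one mass [5], they obtained 47 candidates, and needed a further reduction to reach the 26 massless MI. They saw no excess in examples with a different parametrisation and left the reason open.

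Limits of this kind were later formulated as restrictions of Pfaffian systems [6], with a derivation at the level of the DE that is described there as partly conjectural. Explicit calculations have reached all three-loop four-point families with one mass [7], three-loop ladders with two masses [8], and the massless four-loop ladder [9]. At arbitrary loop order, Panzer proved that ladder-boxes are polylogarithmic [10]. Closed counts of MI are known for some infinite families of two-point graphs [11]. To our knowledge, neither the number of MI nor the residue spectrum of the full ladder-box family was known for general $L$.

In this paper we determine both, and use them to prove the $x\to1$ method for all $L$. We rely on the identification of the number of MI with an Euler characteristic [11,12] and on Panzer's edge-by-edge construction of the ladder [10]. Splitting an Euler characteristic among the pieces of a degeneration is an idea familiar from [13]. The collinear scalings we use are those of expansion by regions [14,15], but their completeness is proved here rather than assumed.

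Section 2 defines the family and states the results. In section 3 we count the MI of the family and of its regions. In section 4 we take the limit and compare with published results. We conclude in section 5.

## 2 The $L$-loop ladder-box with up to two external masses

### 2.1 The family

We use dual coordinates, with loop variables $y_1,\dots,y_L$ and external points $y_0,y_{L+1},X_1,X_2$. The $3L+1$ massless propagators and their Schwinger parameters are

$$
\rho_j:\ (y_j-y_{j+1})^2\quad(0\le j\le L),\qquad \alpha_j:\ (y_j-X_1)^2,\quad \beta_j:\ (y_j-X_2)^2\quad(1\le j\le L).
$$

We call the first kind rungs and the others rails. The invariants, taken positive in the Euclidean region, are

$$
(X_1-X_2)^2=s,\quad (y_0-y_{L+1})^2=t,\quad (y_0-X_i)^2=0,\quad (y_{L+1}-X_i)^2=m_i^2 .
$$

The number of masses is $r=2$, $r=1$ ($m_2=0$) or $r=0$, and the remaining invariants are generic. The mass to be removed is $\delta=m_1^2$, which in [1] is proportional to $1-x$.

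The Symanzik polynomials are $U$ and $F=sF_s+tF_t+m_1^2F_1+m_2^2F_2$. They are built one edge at a time, together with a polynomial $W$ defined by

$$
UW=F_s(F_t+F_1+F_2)+F_1F_2. \tag{2.1}
$$

Start from $U=1$, $F_t=\rho_0$ and $F_s=F_1=F_2=W=0$. Each loop then consists of three steps:

$$
\begin{aligned}
\alpha:&\quad F_1\to F_1+\alpha U, && W\to W+\alpha(F_s+F_2),\\
\beta:&\quad F_2\to F_2+\beta U, && W\to W+\beta(F_s+F_1),\\
\rho:&\quad U\to\rho U+F_t+F_1+F_2, && F_s\to\rho F_s+W,\quad (F_t,F_1,F_2,W)\to\rho\,(F_t,F_1,F_2,W).
\end{aligned}\tag{2.2}
$$

A rail simply adds a term to the Schwinger exponent $F/U$. The rung step is the Gaussian integral over one loop variable. It replaces $\sum_i w_i(y-Y_i)^2$ by $\sum_{i<j}w_iw_j(Y_i-Y_j)^2/\sum_i w_i$ and multiplies $U$ by $\sum_iw_i$, where the weights are $F_t/U,F_1/U,F_2/U,\rho$. The rules for $W$ follow from (2.1). This is a polynomial form of the recursion in [10].

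### 2.2 Master integrals

Let $z_e$ denote the Schwinger parameters, $G=U+F$ and $d=4-2\varepsilon$. Up to Gamma-function prefactors, all integrals of the family, including subsectors and numerators, are combinations of

$$
I_{\mathbf n,j}=\int\prod_e\frac{z_e^{\,n_e+\nu_e-1}\,dz_e}{\Gamma(n_e+\nu_e)}\;G^{-d/2-j},\qquad n_e,j\in\mathbb Z, \tag{2.3}
$$

where the $\nu_e$ are analytic regulators [12]. Let $\mathcal H(G)$ be the span of these integrands modulo total derivatives, with coefficients rational in $d$, $\nu$ and the invariants. For any polynomial $G$, the theorem of [11] states that

$$
\dim\mathcal H(G)=\mathfrak C(G):=(-1)^{\dim T}\chi\big(T\setminus\{G=0\}\big), \tag{2.4}
$$

where $T$ is the torus of non-zero complex parameters. This count includes subsectors and does not use graph symmetries.

We define the family at integer indices by removing the regulators. Put $\nu_e=\kappa_e\eta$ with algebraically independent constants $\kappa_e$. Let $\Lambda(G)\subset\mathcal H(G)$ be the span of the $I_{\mathbf n,j}$ with coefficients regular at $\eta=0$, and set

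$$
V(G)=\Lambda(G)/\eta\Lambda(G).
$$

Thus we impose every IBP relation, after cancelling overall powers of $\eta$, at $\eta=0$. Dimensionally regulated integrals, being the values of (2.3) at $\eta=0$, obey all these relations.

The dimension of $V(G)$ is still $\mathfrak C(G)$. To see this, choose a basis of $\mathcal H$ inside $\Lambda$, and a basis of compact twisted cycles with coefficients polynomial in the monodromy factors. The periods of every element of $\Lambda$ are regular at $\eta=0$, since the cycles are compact and $1/\Gamma$ is entire. The period pairing is perfect for generic parameters [16], so the determinant of the period matrix vanishes to some finite order at $\eta=0$. By Cramer's rule, this order bounds the poles in the coordinates of every element of $\Lambda$. Hence $\Lambda$ is finitely generated over a discrete valuation ring. It is torsion-free, and therefore free of rank $\mathfrak C(G)$.

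We write $V^{(r)}$ for this space for the ladder with $r$ masses, and $N_L^{(r)}$ for its dimension.

### 2.3 Results

**Theorem 1.** For every $L\ge1$,

$$
N^{(2)}_L=2(L+2)4^{L-1},\qquad N^{(1)}_L=\frac{(3L+8)4^{L-1}+1}{3},\qquad N^{(0)}_L=\frac{(3L+11)4^{L-1}+4}{6}. \tag{2.5}
$$

**Theorem 2.** Let $r=1$ or $2$. With coefficients extended to Laurent series in $\delta$, there is an isomorphism of differential systems

$$
V^{(r)}\;\cong\;\bigoplus_{k=0}^{L}\delta^{-k\varepsilon}\,V_k((\delta)), \tag{2.6}
$$

where the $V_k$ are independent of $\delta$ and $V_0=V^{(r-1)}$. For $k\ge1$, their dimensions $\mu^{(r)}_{L,k}$ are

$$
\mu^{(1)}_{L,k}=2^{k-1}\big(2N^{(0)}_{L-k}-1\big),\qquad \mu^{(2)}_{L,k}=2\mu^{(1)}_{L,k}-4^{L-k-1}\qquad(k<L), \tag{2.7}
$$

together with $\mu^{(1)}_{L,L}=2^{L-1}$ and $\mu^{(2)}_{L,L}=2^L$.

**Corollary.** Let $\mathbf g$ be a canonical basis of $V^{(r)}$, with residue $\varepsilon\mathbf M_1$ at $\delta=0$. Then $\mathbf M_1$ is diagonalisable, and

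$$
\det(\lambda-\mathbf M_1)=\lambda^{N_L^{(r-1)}}\prod_{k=1}^L(\lambda+k)^{\mu^{(r)}_{L,k}},\qquad \mathbf R_{10}=\prod_{k=1}^L\Big(1+\frac{\mathbf M_1}{k}\Big). \tag{2.8}
$$

The entries of the limit $\mathbf g_{x\to1}$ span $V^{(r-1)}$, and $\mathbf M_1\mathbf g_{x\to1}=0$ gives *all* relations among them. Any maximal independent set of entries is a canonical basis of $V^{(r-1)}$.

Graph symmetries are included in section 4.2. The first values are as follows.

| $L$ | $N^{(0)}_L$ | $N^{(1)}_L$ | $N^{(2)}_L$ | $\mu^{(1)}_{L,1},\dots,\mu^{(1)}_{L,L}$ |
|---|---|---|---|---|
| 1 | 3 | 4 | 6 | 1 |
| 2 | 12 | 19 | 32 | 5, 2 |
| 3 | 54 | 91 | 160 | 23, 10, 4 |
| 4 | 246 | 427 | 768 | 107, 46, 20, 8 |
| 5 | 1110 | 1963 | 3584 | 491, 214, 92, 40, 16 |

## 3 Number of master integrals

We integrate constructible functions against the Euler characteristic [17] and identify sets with their indicator functions. This integral is additive and obeys Fubini's theorem. We have $\chi(\mathbb C)=1$ and $\chi(\mathbb C^*)=0$, and any variety with a free $\mathbb C^*$ action has $\chi=0$.

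### 3.1 Adding one propagator

The polynomial $F_t=\prod_j\rho_j$ does not vanish on $T$, so we can define

$$
u=\frac U{F_t},\quad q=\frac W{F_t},\quad \xi_1=-\frac{F_1}{F_t},\quad \xi_2=-\frac{F_2}{F_t},\quad \xi_3=1-\frac{F_s}{F_t}.
$$

Equation (2.1) becomes

$$
uq=Q(\xi):=\xi_1\xi_2\xi_3+(1-\xi_1)(1-\xi_2)(1-\xi_3). \tag{3.1}
$$

The steps (2.2) become one-parameter groups acting on this quadric, as in the theory of electrical networks [18]:

$$
\begin{aligned}
\alpha:&\quad \xi_1\to\xi_1-\alpha u, && q\to q-\alpha\,\partial_1Q,\\
\beta:&\quad \xi_2\to\xi_2-\beta u, && q\to q-\beta\,\partial_2Q,\\
\rho:&\quad \xi_3\to\xi_3-q/\rho, && u\to u-\partial_3Q/\rho .
\end{aligned}\tag{3.2}
$$

For a point of the quadric, let $\varphi$ be the Euler characteristic of the set of non-zero parameters mapped to it, times $-1$ for each step taken. By Fubini's theorem, a step with group $\gamma_\theta$ acts as

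$$
\varphi(\cdot)\ \to\ -\int_{\mathbb C^*}\varphi(\gamma_\theta\,\cdot)\,d\chi(\theta)=\varphi(\cdot)-\int_{\mathbb C}\varphi(\gamma_\theta\,\cdot)\,d\chi(\theta). \tag{3.3}
$$

Rescaling all parameters sends $(u,q)$ to $(u/\lambda,\lambda q)$ and fixes $\xi$. Therefore $\varphi$ is invariant under this action, and it vanishes at the fixed points $u=q=0$. It is described by two functions of $\xi$: its value $f$ at $u=1$ and its value $\bar f$ at $q=1$. They agree outside the surface $S=\{Q=0\}$.

On a scaling orbit in $T$, the set $U+F\neq0$ has $\chi=-1$ if $UF\ne0$, and $\chi=0$ otherwise. With $f_L$ the function $f$ after $L$ loops, (2.4) gives

$$
N_L^{(r)}=\int_{\mathbb C^3\setminus\Pi}f_L\,d\chi,\qquad \Pi:\ s(1-\xi_3)+t-m_1^2\xi_1-m_2^2\xi_2=0. \tag{3.4}
$$

Let $P_i$ denote integration over $\xi_i$, and let $H_i=\{\partial_iQ=0\}$. This is the plane on which the other two coordinates add up to 1. The intersection $E_i=S\cap H_i$ consists of the two lines on which those coordinates are $(0,1)$ or $(1,0)$.

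Consider (3.3) for rail $i$. If $u\neq0$, the orbit is a line in the direction $\xi_i$. If $u=0$ and $\xi\notin E_i$, the orbit runs over all $q\in\mathbb C$ and the last integral vanishes. If $u=0$ and $\xi\in E_i$, the point is fixed and the two terms cancel. The rung behaves in the same way with $u$ and $q$ exchanged. Hence:

- **Rail $i$:** $f\to(1-P_i)f$. On $S$, $\bar f$ is set to zero on $E_i$ and is otherwise unchanged.
- **Rung:** $\bar f\to(1-P_3)\bar f$. On $S$, $f$ is set to zero on $E_3$ and is otherwise unchanged.

Write $\equiv$ for equality up to a function independent of $\xi_3$. Such functions do not contribute to (3.4), because $\Pi$ projects bijectively onto the $(\xi_1,\xi_2)$ plane.

Put $\hat f=(1-P_1)(1-P_2)f_L$. A line in the direction $\xi_3$ through a point of $S\setminus E_3$ meets $S$ only once. The rules above therefore give

$$
f_{L+1}\equiv\hat f+w\cdot(S\setminus E_3)-\hat f\cdot E_3,\qquad w=P_3\hat f-\hat f+\bar f_L\cdot S^\circ, \tag{3.5}
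$$

where $S^\circ=S\setminus(E_1\cup E_2\cup E_3)$. They also give $\bar f_{L+1}=\bar f_L-w$ on $S^\circ$. Adding a function independent of $\xi_3$ to $f_L$ changes neither $w$ nor the class of $f_{L+1}$. So the recursion closes on the class of $f_L$ and the restriction of $\bar f_L$ to $S^\circ$.

### 3.2 Solution of the recursion

The six lines $E_i$ form a hexagon. We need the following sets:

- $A=\{(0,0,1),(1,1,0)\}$, the vertices where $E_1$ meets $E_2$;
- $B$, the four vertices on $E_3$;
- $E_i'$, the two lines in the direction $\xi_i$ whose other coordinates are $(0,0)$ or $(1,1)$;
- $Z$, the two planes $\xi_3=0$ and $\xi_3=1$.

For $i=1,2$ we have

$$
P_iS=1-H_i+E_i,\quad P_iA=E_i,\quad P_iB=E_i+E_i',\quad P_1P_2S=P_1P_2A=\tfrac12P_1P_2B=Z. \tag{3.6}
$$

Initially $f_0$ is the point $(0,0,1)$ and $\bar f_0=0$. The involution $\xi_i\to1-\xi_i$ commutes with our rules and maps generic planes $\Pi$ to generic planes of the same type. The same will hold in section 3.3. We may therefore average over it and take $f_0=A/2$.

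We show by induction that

$$
f_L\equiv\sigma S+aA+bB+(\text{terms independent of }\xi_1\text{ or of }\xi_2),\qquad \bar f_L|_{S^\circ}=-\sigma, \tag{3.7}
$$

with numbers $\sigma,a,b$ depending on $L$. Put $\tau=2a+4b$. The bracketed terms are annihilated by $(1-P_1)(1-P_2)$. By (3.6), and after dropping a constant, we may take

$$
\hat f=\sigma S+aA+bB+\sigma(H_1+H_2)-(\sigma+a+b)(E_1+E_2)-b(E_1'+E_2')+(\sigma+\tfrac\tau2)Z .
$$

The values needed in (3.5) can be read off from this expression.

| Stratum | $\hat f$ | $P_3\hat f$ | $w$ |
|---|---|---|---|
| $S^\circ$ | $\sigma$ | $5\sigma+\tau$ | $3\sigma+\tau$ |
| $E_1,E_2$ without vertices | $2\sigma+b$ | $4\sigma+a+2b$ | $2\sigma+a+b$ |
| $A$ | $2\sigma$ | $3\sigma+a$ | $\sigma+a$ |
| $E_3$ without vertices | $\sigma$ | not needed | not needed |
| $B$ | $2\sigma+b$ | not needed | not needed |

It follows that

$$
w\cdot(S\setminus E_3)-\hat f\cdot E_3\equiv(3\sigma+\tau)S-(\sigma+a+3b)(E_1+E_2)+\tfrac\tau2(A+B),
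$$

and hence

$$
\begin{aligned}
f_{L+1}\equiv{}&(4\sigma+\tau)S+(a+\tfrac\tau2)A+(b+\tfrac\tau2)B+\sigma(H_1+H_2)\\
&-(2\sigma+\tau)(E_1+E_2)-b(E_1'+E_2')+(\sigma+\tfrac\tau2)Z .
\end{aligned}\tag{3.8}
$$

On $S^\circ$ we also have $\bar f_{L+1}=-(4\sigma+\tau)$, which completes the induction. Starting from $\sigma_0=b_0=0$ and $\tau_0=1$, we find

$$
\tau_L=4^L,\qquad \sigma_L=L\,4^{L-1},\qquad b_L=\frac{4^L-1}{6}. \tag{3.9}
$$

Each set $Y$ in (3.8) contributes $\chi(Y)-\chi(Y\cap\Pi)$ to (3.4). From (3.6), $\chi(S)=2$. The section $S\cap\Pi$ is a hyperbola in all three cases, so it has $\chi=0$. The contributions are as follows.

| $r$ | $S$ | $A$ | $B$ | $E_1$ or $E_1'$ | $E_2$ or $E_2'$ | $Z$ | $H_1$ or $H_2$ |
|---|---|---|---|---|---|---|---|
| 2 | 2 | 2 | 4 | 0 | 0 | 0 | 0 |
| 1 | 2 | 2 | 4 | 0 | 2 | 0 | 0 |
| 0 | 2 | 2 | 4 | 2 | 2 | 2 | 0 |

With $N^{(2)}_0=1$, we obtain

$$
N_L^{(2)}=2\sigma_L+\tau_L,\quad N_L^{(1)}=N_L^{(2)}-2N_{L-1}^{(2)}-2b_{L-1},\quad N_L^{(0)}=N_L^{(2)}-3N_{L-1}^{(2)}-4b_{L-1}. \tag{3.10}
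$$

Inserting (3.9) proves Theorem 1.

### 3.3 Contributing regions

For $1\le k\le L$, let $\ell=L-k$. In the $k$-th collinear region we replace $\alpha_j,\rho_j$ by $\alpha_j/\delta,\rho_j/\delta$ for all $j>\ell$.

By induction on (2.2), after $i$ such loops $U,F_s,F_t,F_2$ are $O(\delta^{-i})$, while $F_1,W$ are $O(\delta^{-i-1})$. Since $F_1$ enters $F$ multiplied by $\delta$, the rescaled $\delta^kG$ is a polynomial in $\delta$. We call its value at $\delta=0$ the region polynomial $G_k$, and we set $G_0=G|_{\delta=0}$.

The coefficients of these powers of $\delta$ obey (3.1) and (3.2) with $Q$ replaced by

$$
Q_0=\xi_1(\xi_2+\xi_3-1).
$$

They start from the $\ell$-loop values of $u,\xi_2,\xi_3$, with $\xi_1=q=0$. The set $u=\xi_1=0$ is invariant under all steps and does not contribute, so we discard it.

There is now a second scaling, that of the collinear parameters, which multiplies $\xi_1$ and $q$ by a common factor. After the first rail it acts freely on the parameters. The remaining points with $\xi_1=0$ have $q=0$ and are fixed by it, so $\varphi$ vanishes there. We can thus write $f=-e(\xi_2,\xi_3)$ for $\xi_1\ne0$.

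The condition $F\ne0$ removes one value of $\xi_1\in\mathbb C^*$, except on the line $\Pi_0:\ s(1-\xi_3)+t-m_2^2\xi_2=0$. Therefore

$$
\mathfrak C(G_k)=\int_{\mathbb C^2\setminus\Pi_0}e_k\,d\chi, \tag{3.11}
$$

where $e_k$ is the function $e$ after $k$ collinear loops.

Let $H$ be the line $\xi_2+\xi_3=1$. Applying (3.3) as before gives these rules:

- The first $\alpha$-step produces $e_0=P_1f_\ell$. Later $\alpha$-steps leave $e$ unchanged, because $\chi(\mathbb C^*)=0$. Every $\alpha$-step sets $\varphi$ to zero at $u=0$, since those points lie over $H$ and are fixed.
- The $\beta$-step gives $\hat e=(1-P_2)e$ and keeps $\varphi=0$ at $u=0$.
- The rung leaves $\hat e$ unchanged on $H$. Elsewhere it subtracts $w(\xi_2)=P_3\hat e-\hat e(\xi_2,1-\xi_2)$. The result is $\equiv\hat e+w\cdot H$.

Functions independent of $\xi_3$ again drop out. Let $C=\{(0,1),(1,0)\}$ and $C'=\{(0,0),(1,1)\}$. By (3.6) and (3.8), $e_0$ has the form

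$$
e\equiv hH+\tfrac p2\,C+\tfrac o2\,C'+(\text{terms independent of }\xi_2).
$$

For $\ell=0$ we have $(p,o)=(1,0)$. For $\ell\ge1$ we have

$$
o=2(b_\ell-b_{\ell-1})=4^{\ell-1},\qquad p=2\big(\sigma_\ell+a_\ell+b_\ell-N^{(2)}_{\ell-1}\big)=N^{(1)}_\ell-4^{\ell-1}.
$$

For any $e$ of this form, $\hat e\equiv hH+\frac p2C+\frac o2C'-\frac{p+o}2Z$. Then $w=-(p+o)$ for generic $\xi_2$, and $w=-p/2$ at $\xi_2=0,1$. One collinear loop therefore gives

$$
e\ \to\ (h-p-o)H+(p+o)\,C+\tfrac o2\,C'-\tfrac{p+o}2\,Z. \tag{3.12}
$$

So $o$ is unchanged and $p+2o$ doubles. The initial value of $p+2o$ is

$$
R_0=1,\qquad R_\ell=N^{(1)}_\ell+4^{\ell-1}=2N^{(0)}_\ell-1\quad(\ell\ge1).
$$

For $r=2$ the line $\Pi_0$ is generic, and only the points in (3.12) contribute to (3.11). This gives $2^kR_\ell-o$. For $r=1$ the line $\Pi_0$ is parallel to $Z$, which then contributes as well, and we get $2^{k-1}R_\ell$. Thus $\mathfrak C(G_k)=\mu^{(r)}_{L,k}$, as defined in Theorem 2.

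These numbers add up to the full count. The sum $D_L=\sum_{k\ge1}\mu^{(1)}_{L,k}$ obeys $D_{L+1}=2D_L+R_L$ with $D_1=1$. Hence

$$
D_L=\frac{(3L+5)4^{L-1}-2}{6}=N_L^{(1)}-N_L^{(0)},\qquad \sum_{k\ge1}\mu^{(2)}_{L,k}=2D_L-\frac{4^{L-1}-1}{3}=N_L^{(2)}-N_L^{(1)} .
$$

For both values of $r$ we have proved the sum rule

$$
\mathfrak C(G)=\sum_{k=0}^L\mathfrak C(G_k). \tag{3.13}
$$

## 4 The ladder-box with one mass less

### 4.1 The $x\to1$ limit

The argument of this subsection applies to any family. Suppose that an integer scaling vector $v$ gives $\delta^kG(\delta^{-v}z)=G_k+O(\delta)$, and put $V_k=V(G_k)$. Changing variables in (2.3) and expanding in $\delta$ defines a map

$$
\Phi_k:\ I_{\mathbf n,j}\ \mapsto\ \delta^{\,k(d/2+j)-v\cdot(\mathbf n+\nu)}\Big(I^{(k)}_{\mathbf n,j}+O(\delta)\Big), \tag{4.1}
$$

where $I^{(k)}$ is (2.3) with $G_k$ in place of $G$. We use this only as a formal operation on integrands. It maps total derivatives to total derivatives, and it commutes with kinematic derivatives up to total derivatives.

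Multiplication by $z_e$ raises $n_e$ and produces a factor $n_e+\nu_e$. Every coefficient in (4.1) therefore lies in $\Lambda(G_k)$. We apply $\Phi_k$ to combinations with coefficients polynomial in $\eta$ and $\delta^{\pm1}$, reduce modulo $\eta$, and then allow Laurent series in $\delta$ as coefficients. This gives a map of differential systems

$$
\Phi_k:\ V(G)\to\delta^{-k\varepsilon}V_k((\delta)).
$$

It is surjective, because the leading coefficients $I^{(k)}_{\mathbf n,j}$ span $V_k$.

Now take regions with distinct values of $k$. As a system in $\delta$, the $k$-th target is a sum of copies of the rank-one system with solution $\delta^{-k\varepsilon}$. These rank-one systems are inequivalent for different $k$, since $(k-k')\varepsilon$ is not an integer.

The combined map $\bigoplus_k\Phi_k$ is then surjective as well. Otherwise some non-zero map to one of the rank-one systems would annihilate its image. Such a map factors through a single summand, contradicting the surjectivity of the corresponding $\Phi_k$. We conclude that

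$$
\sum_k\mathfrak C(G_k)\le\mathfrak C(G), \tag{4.2}
$$

with equality exactly when $\bigoplus_k\Phi_k$ is an isomorphism. The sum rule (3.13) now proves Theorem 2. In particular, no solution of the ladder DE requires a further region, and no logarithms of $\delta$ occur at generic $\varepsilon$.

### 4.2 From massive to massless

Let $\mathbf g$ be a canonical basis with residue $\varepsilon\mathbf M_1$. The eigenvalues of $\varepsilon\mathbf M_1$ never differ by a non-zero integer. There is consequently a power series $\mathbf T=1+O(\delta)$ such that $\delta\partial_\delta(\mathbf T^{-1}\mathbf g)=\varepsilon\mathbf M_1\mathbf T^{-1}\mathbf g$.

Insert (2.6) into this equation. The coefficient of $\delta^{i-k\varepsilon}$ is annihilated by $\varepsilon(\mathbf M_1+k)-i$, which is invertible for $i\ne0$. Hence

$$
\mathbf g=\mathbf T\sum_{k=0}^L\delta^{-k\varepsilon}\,\mathbf c_k,\qquad(\mathbf M_1+k)\,\mathbf c_k=0, \tag{4.3}
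$$

where $\mathbf c_k$ has entries in $V_k$.

Since $\mathbf g$ is a basis, the entries of $\mathbf c_k$ span $V_k$. Thus $\mathbf c_k$ embeds the dual space $V_k^*$ into $\ker(\mathbf M_1+k)$. The dimensions of the $V_k$ add up to the size of $\mathbf M_1$, so each embedding is onto and there are no Jordan blocks. This proves (2.8), because $\mathbf R_{10}$ is by definition the part of $\delta^{\varepsilon\mathbf M_1}$ with exponent zero.

The vector $\mathbf g_{x\to1}$ of [1] is $\mathbf c_0$. A row vector annihilates $\mathbf c_0$ if and only if it annihilates $\ker\mathbf M_1$, that is, if and only if it is a combination of rows of $\mathbf M_1$. These relations have constant coefficients. The vector $\mathbf c_0$ obeys the canonical DE in the remaining invariants, evaluated at $\delta=0$. Eliminating dependent entries with constant relations preserves this form, which proves the Corollary.

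The values of $\mathbf c_0$ are also those of the limit integrals. Indeed, the decomposition (2.6) holds for unrestricted $\nu$, with the exponents in (4.1). Take $(d,\nu)$ in the open set where a given integral converges at $\delta=0$. Power counting along $v$ shows that its exponents with $k\ge1$ have positive real part. Dominated convergence then identifies the leading coefficient for $k=0$ with the integral at $\delta=0$. Analytic continuation extends this identity to all $(d,\nu)$.

In practice one also imposes symmetry relations [19]. They form a subspace $\mathcal S\subset V^{(r)}$ that is closed under differentiation. Since the summands in (2.6) are built from inequivalent rank-one systems, this subspace splits as $\bigoplus_k\delta^{-k\varepsilon}\mathcal S_k((\delta))$. The argument above then applies to the quotient, with $V_k/\mathcal S_k$ in place of $V_k$.

The space $\mathcal S_0$ is spanned by the Taylor coefficients of the relations in $\mathcal S$. These are exactly the relations that the same symmetries impose at $\delta=0$. For a basis reduced by symmetries, $\mathbf M_1$ is therefore still diagonalisable, and

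$$
\dim\ker\mathbf M_1=\dim\big(V^{(r-1)}/\mathcal S_0\big). \tag{4.4}
$$

At every loop order, **the excess of candidates equals the number of independent symmetry relations that hold at $\delta=0$ and are not inherited from $\delta\neq0$.** No IBP relation is missed.

### 4.3 Checks performed

At one loop, (2.5) gives the familiar 3, 4 and 6 MI. At two loops, the families with one and two masses have 18 and 31 MI after symmetries [5,20]. In both, the $s$-channel sunrise occurs in two sectors, which gives our 19 and 32. At four loops, Ref. [9] finds 246 critical points for the massless ladder before symmetries, in agreement with $N_4^{(0)}$.

At three loops we can compare with [1] in detail, using its labels for propagators and basis elements. Six elements of its massive basis have copies in other sectors.

| Element | Sector | Copies |
|---|---|---|
| $g_1$ | 3,4,5,7 | 1,4,5,9 |
| $g_4$ | 2,3,4,7,9 | 1,3,4,8,9; 1,3,5,7,8; 1,2,5,7,9 |
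| $g_5$ | 2,4,5,7,9 | 1,3,4,5,8 |
| $g_7$ | 2,4,5,6,7 | 1,4,5,6,8 |
| $g_9$ | 1,3,5,8,10 | 1,2,5,9,10 |
| $g_{44}$ | 1,3,4,5,6,7,8 | 1,2,4,5,6,7,9 |

These eight relations give $91-8=83$. The element $g_9$ is proportional to $\delta^{-\varepsilon}$, while the other seven relations do not involve $\delta$. The characteristic polynomial of the reduced system is then

$$
\lambda^{47}(\lambda+1)^{22}(\lambda+2)^{10}(\lambda+3)^4 .
$$

This reproduces the 47 candidates and the $22+10+4=36$ relations found in [1]. The number 36 is the rank of $1-\mathbf R_{10}$.

In the massless limit, the two reflections of the ladder become symmetries of the whole family. They act on the propagators as $(1\,7)(2\,8)(3\,9)$ and $(1\,3)(7\,9)(4\,5)(6\,10)$. The sectors of the 26 massless basis elements of [1] have, in order, orbits of size

$$
2,1,4,2,2,4,1,1,2,2,4,1,1,2,4,2,2,2,2,4,4,1,1,1,1,1 .
$$

The sum is $54=N_3^{(0)}$. There are thus 28 symmetry relations, of which 7 are inherited. The other 21 are the difference between 47 and 26.

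### 4.4 Other parametrisations and families

The right-hand side of (4.4) makes no reference to the SDE parametrisation. Any choice in which $\delta$ has a simple zero at $x=1$, with the other invariants generic, gives the same residue. The difference observed in [1] comes from the symmetry of the limit kinematics. For example, when the two-loop ladder goes from two masses to one, the only symmetry relation is the inherited one between the sunrises. The kernel then has dimension $19-1=18$, with no excess.

For other families, equality in (4.2) is a sufficient criterion for the same conclusions. It can be tested by computing Euler characteristics, without an IBP reduction.

Some such criterion is necessary. Consider the product of a massless bubble and a bubble with one massive line, both at momentum squared $\delta$. Their homogeneous solutions behave as $\delta^{-\varepsilon}$ and $\delta^{\varepsilon-1}$. The product therefore has a solution with integer exponent, although the limit family is scaleless.

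## 5 Conclusions

We have extended the $x\to1$ resummation method from examples with at most three loops to a theorem for ladder-boxes with any number of loops. The residue matrix supplies every IBP relation of the limit family, its spectrum is known in closed form, and the resummation matrix is an explicit polynomial in it. The excess found in [1] is accounted for by new graph symmetries. The counts (2.5) agree with the published cases compared above and predict, for instance, 427 MI for the four-loop ladder with one mass and 1110 for the massless five-loop ladder, before symmetries.

Our counts refer to the IBP relations of section 2.2. A reduction without symmetries that uses only relations generated at integer indices leaves at least as many MI, and we have not proved equality with that count for all $L$. We have also not constructed a canonical basis: Theorems 1 and 2 do not need one, and the Corollary applies whenever one is given. Natural next steps are the analogous analysis at $x=0$, where the DE has exponents absent from the physical regions, and closed counts after symmetries.
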